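# Full Taylor approximation in Hensel minimal fields, and the equivalence of 1-h-minimality and ω-h-minimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** García Ramírez proved the multivariable Jacobian property for power-bounded $T$-convex fields. Cluckers, Halupczok and Rideau-Kikuchi extended it to 1-h-minimal fields. We prove a version of every order, with a coordinatewise error term, valid on entire fibres of a definable map to the leading term sorts. It holds in every 1-h-minimal field, in any residue characteristic. It contains the "full Taylor approximation" formulated as a goal by Cluckers. We deduce that 1-h-minimality and $\omega$-h-minimality are equivalent in residue characteristic zero. In particular, power-bounded $T$-convex fields are $\omega$-h-minimal.

## 1. Introduction

### 1.1 Setting

Let $K$ be a non-trivially valued field of characteristic $0$, in a language $\mathcal L$ expanding the language of valued fields. The valuation $|\cdot|$ is written multiplicatively, and $\mathcal O$ is the valuation ring.

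For a value $0<\lambda\le1$, the leading term map $\mathrm{rv}_\lambda:K\to\mathrm{RV}_\lambda$ identifies $a$ and $b$ exactly when $a=b=0$ or $|a-b|<\lambda|a|$. A finite set $C\subset K$ *$\lambda$-prepares* $X\subset K$ if whether $t\in X$ depends only on $(\mathrm{rv}_\lambda(t-c))_{c\in C}$. We omit $\lambda$ when it is $1$. If $C$ prepares $X$, then every ball disjoint from $C$ is contained in $X$ or disjoint from $X$.

Let $\ell\in\mathbb N\cup\{\omega\}$. In residue characteristic $0$, a theory is *$\ell$-h-minimal* [CHR] if the following holds in every model $K$:

> For all $\lambda\le 1$, all $A\subset K$ and all $A'\subset\mathrm{RV}_\lambda$ with $\#A'\le\ell$, every $(A\cup\mathrm{RV}\cup A')$-definable subset of $K$ is $\lambda$-prepared by a finite $A$-definable set.

In mixed characteristic, 1-h-minimality is defined in [CHRV]. The properties we need are recalled in Section 2.

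An *RV-map* is a definable map into a finite product of sorts $\mathrm{RV}_{|M|}$, for integers $M\geq1$. In residue characteristic $0$ this is simply a definable map to some $\mathrm{RV}^k$. We write
$$T^{\le r}_{f,y}(x)=\sum_{|\alpha|\le r}\frac{\partial^\alpha f(y)}{\alpha!}(x-y)^\alpha,\qquad T^{<r}_{f,y}=T^{\le r-1}_{f,y}.$$

### 1.2 Previous results

Halupczok [H] introduced the multivariable Jacobian property in order to construct t-stratifications, and proved it for fields with analytic structure. It says that for each definable $f:K^n\to K$ there is a definable map $\chi$ to $\mathrm{RV}^{\rm eq}$ with the following property. On each $n$-dimensional fibre of $\chi$, either $f$ is constant or there is $z\in K^n$ with
$$|f(x)-f(y)-\langle z,x-y\rangle|<\max_j|z_j|\cdot\max_j|x_j-y_j|\qquad(x\ne y).\tag{1.1}$$
The main theorem of García Ramírez [GR] is that this holds in power-bounded $T$-convex fields.

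Cluckers, Halupczok and Rideau-Kikuchi showed that these fields are 1-h-minimal [CHR, Theorem 6.3.4]. For all 1-h-minimal fields of residue characteristic $0$ they proved:

- the estimate (1.1) [CHR, Theorem 5.4.10];
- Taylor approximation of every order in one variable [CHR, Theorem 3.2.2];
- Taylor approximation of every order in several variables, when $x$ and $y$ lie in a common product of balls contained in a fibre [CHR, Theorem 5.6.1].

The mixed characteristic theory was developed with Vermeulen in [CHRV].

The restriction to products of balls matters. For $f=1/(x_2-x_1^2)$, the natural fibres near the parabola are thin curved strips. The estimate on entire fibres is Goal Statement 2.4, "full Taylor approximation", in Cluckers's survey of October 2026 [C]. The survey notes that the semi-algebraic and subanalytic cases are easier, by piecewise analyticity, and describes the general case as work in progress. I have not seen that work.

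Whether 1-h-minimality implies $\omega$-h-minimality is asked explicitly by Vermeulen [V]. For power-bounded $T$-convex fields, [CHR] obtains only 1-h-minimality, and $\omega$-h-minimality is recorded as open in [N].

### 1.3 New results

**Theorem A.** *Let $\mathrm{Th}(K)$ be 1-h-minimal, of any residue characteristic. Let $A\subset K$, let $f:K^n\to K$ be $A$-definable, and let $r\ge1$. There are an $A$-definable dense open set $U\subset K^n$ on which $f$ is $C^r$, a locally constant $A$-definable RV-map $\chi$ on $U$, and an integer $N\ge1$, such that for all $x,y\in U$ with $\chi(x)=\chi(y)$,*
$$\mathrm{rv}_{|N|}(\partial^\alpha f(x))=\mathrm{rv}_{|N|}(\partial^\alpha f(y))\qquad(|\alpha|\le r),\tag{A1}$$
$$|N|\cdot\big|f(x)-T^{\le r}_{f,y}(x)\big|\le\max_{|\alpha|=r}\big|\partial^\alpha f(x)-\partial^\alpha f(y)\big|\cdot\big|(x-y)^\alpha\big|.\tag{A2}$$

In residue characteristic $0$ we have $|N|=1$. In any residue characteristic, (A1) and (A2) immediately give
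$$\big|f(x)-T^{\le r}_{f,y}(x)\big|<\max_{|\alpha|=r}\big|\partial^\alpha f(y)(x-y)^\alpha\big|\quad\text{unless both sides are }0,\tag{A3}$$
and hence
$$\big|f(x)-T^{<r}_{f,y}(x)\big|\le\max_{|\alpha|=r}\Big|\frac{\partial^\alpha f(y)}{\alpha!}(x-y)^\alpha\Big|.\tag{A4}$$

Extend $\chi$ to $K^n$ so that $K^n\setminus U$ is a separate fibre. In residue characteristic $0$, (A1) and (A4) then give [C, Goal Statement 2.4].

The case $r=1$ already sharpens (1.1). Take $z$ to be the gradient at any point of the fibre. By (A1) and (A3), the right side of (1.1) can be replaced by $\max_j|z_j||x_j-y_j|$, with the same proviso as in (A3).

Parameters from $\mathrm{RV}^{\rm eq}$, as in [GR], may be allowed in $A$, since naming them preserves 1-h-minimality [CHR, Lemma 2.4.1].

The coordinatewise form of the estimate is the key to our second result.

**Theorem B.** *In residue characteristic $0$, every 1-h-minimal theory is $\omega$-h-minimal. Hence the notions of $\ell$-h-minimality for $1\le\ell\le\omega$ coincide. In particular, power-bounded $T$-convex fields are $\omega$-h-minimal.*

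We make no claim about 0-h-minimality.

### 1.4 Method

Section 3 proves a one-variable mean value inequality that holds simultaneously for all $K$-linear combinations of given definable functions. Section 4 joins any two points with the same type over RV by a chain of discs on which this inequality holds. Section 5 propagates Taylor remainders along the chain. Section 6 proves Theorem B using logarithmic differentials.

The propagation argument adapts Whitney's argument along real arcs [W]. The use of auxiliary parameters, and the distinction according to whether a ball contains a definable point, are inspired by the proofs in [CHR]. The Wronskian identities in Section 3 are classical. Lemma 6.1 is related in spirit to the study of monotone $T$-derivations in [KP].

## 2. Types over the leading term sorts

From now on $\mathrm{Th}(K)$ is 1-h-minimal. Each instance of Theorems A and B involves finitely many parameters and descends from elementary extensions. We therefore assume that $K$ is $\kappa$-saturated, for a regular $\kappa>|\mathcal L|+\aleph_0$. Parameter sets $A\subset K$ are *small*, that is, of size less than $\kappa$. Put
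$$A^+=A\cup\bigcup_{N\ge1}\mathrm{RV}_{|N|},\qquad \mathrm{cl}(A)=\mathrm{acl}(A)\cap K.$$
Every element of the value group is $A^+$-definable. Partial functions, such as derivatives, are extended by $0$.

### 2.1 Results used

Constants from $A^+$ may be added to the language ([CHR, Lemma 2.4.1], [CHRV, Lemma 2.3.1]). We use the following known facts.

**(H1) Preparation.** Every $A^+$-definable subset of $K$ is $|N|$-prepared, for some $N\geq 1$, by a finite nonempty $A$-definable set. For every finite $A$-definable $C\subset K$ and every $N\ge1$, there is an $A$-definable RV-map $h$ on $K$ such that $h(t)$ determines $(\mathrm{rv}_{|N|}(t-c))_{c\in C}$. (This is the definition together with [CHR, Lemmas 2.5.3 and 2.5.4] and [CHRV, Lemma 2.3.1].)

It follows that $\mathrm{cl}(A)=\mathrm{dcl}(A^+)\cap K=\mathrm{acl}(A^+)\cap K$. This is a small subfield of $K$.

**(H2) Dimension** ([CHR, §5.3], [CHRV, §3]). The operator $\mathrm{cl}$ is a pregeometry. Call a tuple *generic over $A$* if it is $\mathrm{cl}$-independent over $A$. An $A^+$-definable subset of $K^n$ contains a generic tuple if and only if it has nonempty interior. Otherwise it is nowhere dense.

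In particular, a generic tuple is an interior point of every $A^+$-definable set containing it.

**(H3) Differentiability** ([CHR, §5.1]). In residue characteristic $0$, for each $r$, every definable function $K^n\to K$ is $C^r$ on a dense open set. So an $A^+$-definable function is $C^r$ near every tuple generic over $A$.

**(H4) One variable** ([CHR, §3.1 and Theorem 3.2.2]). In residue characteristic $0$, let $f:K\to K$ be $A^+$-definable and let $p\ge1$. There is a finite $A$-definable $C$ such that, on each ball disjoint from $C$, the function $f$ is $p$ times differentiable and
$$|f(s)-f(t)|=|f'(t)||s-t|,\qquad |f(s)-T^{<p}_{f,t}(s)|\le|f^{(p)}(t)||s-t|^p.\tag{2.1}$$

**(H5) Coarsening** ([CHRV, §2.2]). Let $\mathcal O_c$ be the ring generated by $\mathcal O$ and $\mathbb Q$. If $\mathcal O_c\neq K$, then the expansion of $K$ by $\mathcal O_c$ is 1-h-minimal with respect to the valuation of $\mathcal O_c$. This valuation has residue characteristic $0$.

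### 2.2 Classes

Write $x\equiv_Ay$ if $x,y\in K^n$ have the same type over $A^+$. The equivalence classes are called *classes over $A$*. Note that $(x,a)\equiv_A(y,a)$ if and only if $x\equiv_{Aa}y$.

If $x\equiv_Ay$, there is an *associated isomorphism* of fields
$$\sigma:\mathrm{cl}(Ax)\to\mathrm{cl}(Ay),\qquad h(x)\mapsto h(y)\quad(h\text{ an }A^+\text{-definable function}).$$
It satisfies $\sigma z\equiv_Az$ for every tuple $z$ from $\mathrm{cl}(Ax)$. In particular, $\mathrm{rv}(\sigma e)=\mathrm{rv}(e)$ for all $e$.

**Lemma 2.1.** *We have $x\equiv_Ay$ if and only if $\chi(x)=\chi(y)$ for every $A$-definable RV-map $\chi$. The class of a generic tuple is open.*

*Proof.* One implication is clear. For the other, use induction on the length. Write $x=(x',a)$ and $y=(y',b)$, so that $x'\equiv_Ay'$ by induction.

Let $W$ be $A^+$-definable with $x\in W$. By (H1) over $Ax'$, there is an $A$-definable RV-map $\chi(z,t)$ such that the fibre $W_{x'}$ is a union of fibres of $\chi(x',\cdot)$. Put $\xi=\chi(x)$. The $A^+$-formula
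$$\forall t\,\big(\chi(z,t)=\xi\to(z,t)\in W\big)$$
holds at $z=x'$, hence at $z=y'$. Since $\chi(y)=\xi$, we get $y\in W$.

Thus a class is an intersection of a small family of $A^+$-definable sets. The last assertion follows from (H2) and saturation. ∎

**Except in §§5.2–5.3, the residue characteristic is $0$ from now on.**

**Lemma 2.2.** *Let $x\equiv_Ay$, with associated isomorphism $\sigma$. If $\mathrm{rv}(b-\sigma c)=\mathrm{rv}(a-c)$ for all $c\in\mathrm{cl}(Ax)$, then $(x,a)\equiv_A(y,b)$.*

*Proof.* Let $W\ni(x,a)$ be $A^+$-definable. Prepare $W_x$ by finitely many points $h_i(x)$, where the $h_i$ are $A^+$-definable functions. Put $\xi_i=\mathrm{rv}(a-h_i(x))$. The formula
$$\forall t\,\Big(\bigwedge_i\mathrm{rv}(t-h_i(z))=\xi_i\to(z,t)\in W\Big)$$
holds at $z=x$, hence at $z=y$. So $(y,b)\in W$. ∎

**Lemma 2.3.** *Let $a\in K\setminus\mathrm{cl}(A)$, let $P$ be its class over $A$, and let $f:K\to K$ be $A^+$-definable.*

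1. *$P=\{t:|t-a|<|a-c|\text{ for all }c\in\mathrm{cl}(A)\}$.*
2. *The function $f$ is infinitely differentiable on $P$, each $\mathrm{rv}(f^{(i)})$ with $i\geq 0$ is constant on $P$, and (2.1) holds for all $s,t\in P$ and $p\ge1$.*
3. *There is $c\in\mathrm{cl}(A)$ with $|f'(a)||a-c|\le|f(a)|$.*

*Proof.* Part 1 follows from (H1), and part 2 from part 1 and (H4).

For part 3 we may assume $f'(a)\ne0$. Then $f(a)\ne0$, since otherwise $f$ would vanish on $P$. If no $c$ works, then $t=a+f(a)/f'(a)$ lies in $P$. By (2.1), $|f(t)-f(a)|=|f(a)|$. This contradicts $\mathrm{rv}(f(t))=\mathrm{rv}(f(a))$. ∎

### 2.3 Differentials

Let $x\in K^d$ be generic over $A$, with class $P$, and let $f$ be $A^+$-definable. Mixed partial derivatives of $f$ commute at $x$. Indeed, $P$ is open and each iterated partial derivative has constant norm on $P$. Lemma 2.3, over the remaining coordinates, applies to two points of $P$ that differ in one coordinate. Let $\mathbf e_i$ be the standard basis vectors. For small $s$, expanding
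$$f(x+s\mathbf e_i+s\mathbf e_j)-f(x+s\mathbf e_i)-f(x+s\mathbf e_j)+f(x)$$
in the two possible orders gives $s^2\partial_i\partial_jf(x)=s^2\partial_j\partial_if(x)+O(s^3)$. We may therefore include commutation of partial derivatives in the meaning of $C^r$, and (H3) remains true.

For $e\in\mathrm{cl}(Ax)$, write $e=f(x)$ with $f$ an $A^+$-definable function, and put $de=\nabla f(x)\in K^d$. This is well defined, because two choices of $f$ agree near $x$. If $z$ is a tuple from $\mathrm{cl}(Ax)$ and $g$ is $A^+$-definable and $C^1$ near $z$, then
$$d(g(z))=\sum_i\partial_ig(z)\,dz_i.\tag{2.2}$$
By (H3), this applies to every $A^+$-definable $g$ when $z$ is generic over $A$. Applying it to a maximal generic subtuple of $z$ gives:
$$\text{if the }dz_i\text{ are linearly independent, then }z\text{ is generic over }A.\tag{2.3}$$

## 3. Linear combinations in one variable

The point of the next proposition is that $C$ does not depend on the coefficients of $g$.

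**Proposition 3.1.** *Let $f_1,\dots,f_m:K\to K$ be $A^+$-definable. There is a finite $C\subset\mathrm{cl}(A)$ with the following property. Suppose that $e\ne0$ and that $D=t+e\mathcal O$ is disjoint from $C$. Then the $f_j$ are differentiable on $D$, and for every $K$-linear combination $g$ of the $f_j$ and every $s\in D$,*
$$|g(s)|\le\max_{0\le i<m}|g(t+ie)|,\tag{3.1}$$
$$|g(s)-g(t)|\le|e|\max_{0\le i<m}|g'(t+ie)|.\tag{3.2}$$

We call such a set $C$ *good* for $f_1,\dots,f_m$. Enlarging a good set keeps it good.

*Proof.* The conclusion is a definable condition on $(t,e)$. By saturation, it suffices to prove it when $D\cap\mathrm{cl}(A)=\emptyset$. Fix such $t$ and $e$. The conclusion does not mention $A$, so we may now enlarge $A$.

**Step 1. We may assume that $\rho=\min_{c\in\mathrm{cl}(A)}|t-c|$ exists and that $\rho>|e|$.**

By saturation, choose $\rho$ with $|e|<\rho\le|t-c|$ for all $c\in\mathrm{cl}(A)$. If equality holds for some $c$, we are done. Otherwise the closed ball $\bar B$ of radius $\rho$ around $t$ lies in the class $P$ of $t$. Let $B$ be the open ball of radius $\rho$ around $t$.

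Choose a small family $\mathcal H$ of $A^+$-definable functions with $\mathrm{cl}(At)=\{h(t):h\in\mathcal H\}$. The associated isomorphisms show that $\mathrm{cl}(Aa)=\{h(a):h\in\mathcal H\}$ for every $a\in P$.

Suppose that $h\in\mathcal H$ maps some point of $P$ into $B$. Then $h(P)\subset P$. Also, $|h(s)-s|$ is constant on $P$. If this constant is $0$, then $h$ is the identity on $P$. Otherwise
$$|h'(t)|\,|h(t)-t|=|h(h(t))-h(t)|=|h(t)-t|$$
gives $|h'|=1$ on $P$. In both cases $h$ preserves distances on $P$. Hence $P\cap h^{-1}(B)$ is contained in a single open ball of radius $\rho$.

The residue field is infinite, so finitely many such balls do not cover $\bar B$. By saturation there is $a\in\bar B$ with $h(a)\notin B$ for all $h\in\mathcal H$. Then $\mathrm{cl}(Aa)\cap B=\emptyset$ and $|t-a|=\rho$. Replace $A$ by $Aa$.

**Step 2. A differential field.**

Now the class of $t$ is the open ball $B\supset D$ of radius $\rho$, and $B$ is $A^+$-definable. Put $k=\mathrm{cl}(A)$. Let $\mathcal F$ be the set of restrictions to $B$ of $A^+$-definable functions. By Lemma 2.3, each $f\in\mathcal F$ has constant norm $|f|$, and $\mathcal F$ is a differential field with constant field $k$. Lemma 2.3(3) gives
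$$\rho|f'|\le|f|\qquad(f\in\mathcal F).\tag{3.3}$$
We claim that
$$\text{for each }f\in\mathcal F\text{ there is }c\in k\text{ with }|f-c|=\rho|f'|.\tag{3.4}$$

We may assume $f'\ne0$. By (2.1), all points of $f(B)$ are at distance less than $\rho|f'|$ from $f(t)$. So the closed ball of radius $\rho|f'|$ around $f(t)$ meets both $f(B)$ and its complement. Since $f(B)$ is prepared by a finite subset of $k$, this ball contains some $c\in k$. Thus $|f-c|\le\rho|f'|$. The reverse inequality is (3.3) for $f-c$.

**Step 3. Every $k$-subspace $V\subset\mathcal F$ of finite dimension $p\ge1$ has a basis $w_1,\dots,w_p$ whose Wronskian satisfies**
$$|\mathrm{Wr}(w_1,\dots,w_p)|=\rho^{-p(p-1)/2}\prod_j|w_j|.\tag{3.5}$$

We use induction on $p$. The case $p=1$ is trivial. Choose $0\ne w_1\in V$. The space $\{(v/w_1)':v\in V\}$ has dimension $p-1$, so by induction it has a basis $h_2,\dots,h_p$ satisfying the analogue of (3.5).

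Choose $g_j\in w_1^{-1}V$ with $g_j'=h_j$. Since $k\subset w_1^{-1}V$, we can use (3.4) to arrange $|g_j|=\rho|h_j|$. Put $w_j=w_1g_j$. Then (3.5) follows from
$$\mathrm{Wr}(w_1,\dots,w_p)=w_1^p\,\mathrm{Wr}(1,g_2,\dots,g_p)=w_1^p\,\mathrm{Wr}(h_2,\dots,h_p).$$

**Step 4. The estimates.**

Take a basis as in Step 3, with $p\le m$. Let $h=\sum_j\mu_jw_j$ with arbitrary $\mu_j\in K$, not all zero. Put
$$M=\max_j|\mu_j||w_j|,\qquad\theta=|e|/\rho<1.$$
Choose $q\in K$ with $|q|=\rho$. By (3.3) and (3.5), the matrix $\big(q^iw_j^{(i)}(t)/w_j(t)\big)_{0\le i<p,\,1\le j\le p}$ lies in $\mathrm{GL}_p(\mathcal O)$. It therefore preserves the maximum norm, and so
$$\max_{i<p}\rho^i|h^{(i)}(t)|=M.$$

Let $Q(u)=T^{<p}_{h,t}(t+eu)$, and let $\|Q\|$ be the largest norm of a coefficient of $Q$. Factorials are units, so $\|Q\|\ge\theta^{p-1}M$. Applying (2.1) and (3.3) to each $w_j$ gives
$$|h(t+eu)-Q(u)|\le\theta^pM<\|Q\|\qquad(u\in\mathcal O).$$
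A nonzero polynomial of degree less than $m$ over the residue field cannot vanish at all of $0,\dots,m-1$. Hence
$$\max_{s\in D}|h(s)|=\|Q\|=\max_{0\le i<m}|h(t+ie)|.\tag{3.6}$$

To prove (3.1), we may assume that $g$ is not identically zero on $B$. Take $V=\sum_j kf_j$ and $h=g$ in (3.6).

To prove (3.2), take $V=\sum_j kf_j'$. If $V=0$, then $g$ is constant on $B$. Otherwise choose $W_j\in\sum_i kf_i$ with $W_j'=w_j$. Each $f_i$ differs on $B$ by a constant from a $k$-linear combination of the $W_j$. Thus $g=\mu_0+\sum_{j\geq1}\mu_jW_j$ on $B$, and we may assume that $\mu_1,\dots,\mu_p$ are not all zero.

Put $h=g'=\sum_j\mu_jw_j$. Applying (2.1) to each $W_j$ gives
$$|g(s)-T^{\le p}_{g,t}(s)|\le|e|\theta^pM<|e|\,\|Q\|\qquad(s\in D).$$
Also $|T^{\le p}_{g,t}(s)-g(t)|\le|e|\,\|Q\|$, term by term. Now (3.2) follows from (3.6). ∎

## 4. Chains of discs

Let $F$ be a finite set of functions $K^n\to K$. An *$F$-disc* is a map $\gamma:\mathcal O\to K^n$ with two properties:

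- its coordinates $\gamma_j$ and the functions $f\circ\gamma$, for $f\in F$, are differentiable;
- every $K$-linear combination $g$ of these coordinates and functions satisfies
$$\text{for all }s,t\in\mathcal O\text{ there is }u\in\mathcal O\text{ with }|g(s)-g(t)|\le|g'(u)|.\tag{MV}$$

Let $\delta=(\delta_1,\dots,\delta_n)$ be a tuple of values, with $0$ allowed. The disc has *speed at most $\delta$* if $|\gamma_j'(u)|\le\delta_j$ for all $j$ and $u$.

Two points $x,y$ of a set $X\subset K^n$ are *$(X,F,\delta)$-joined* if there is a sequence $x=z_0,\dots,z_l=y$, with $l\ge0$, in which any two consecutive points lie in the image of an $F$-disc $\mathcal O\to X$ of speed at most $\delta$. This is an equivalence relation on $X$.

**Theorem 4.1.** *Let $x\equiv_Ay$ in $K^n$, with $|x_j-y_j|\le\delta_j$ for all $j$. Let $X\ni x$ be $A^+$-definable, and let $F$ be a finite set of $A^+$-definable functions. Then $x$ and $y$ are $(X,F,\delta)$-joined.*

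*Proof.* We use induction on the $\mathrm{cl}$-dimension $d$ of $x$ over $A$, for all choices of the other data at once. If $d=0$, then $x=y$. Let $d\ge1$.

**Part I: $n=d$.**

Write $x=(x',a)$ and $y=(y',b)$. Put $E=\mathrm{cl}(Ax')$, so that $a\notin E$. Let $\sigma$ be the isomorphism associated with $x\equiv_Ay$. Then $\sigma E=\mathrm{cl}(Ay')$ and
$$\mathrm{rv}(b-\sigma c)=\mathrm{rv}(a-c)\qquad(c\in E).\tag{4.1}$$

Choose a finite nonempty $C\subset E$ that prepares $X_{x'}$ and is good for the functions $t\mapsto t$ and $t\mapsto f(x',t)$, for $f\in F$. If some $c\in E$ satisfies $|a-c|\le\delta_d$, include one such point in $C$.

Write the elements of $C$ as values at $x'$ of $A^+$-definable functions. Preparation and goodness then become $A^+$-definable conditions on $x'$. So $\sigma C$ prepares $X_{y'}$ and is good for the corresponding functions over $y'$. Put
$$\rho=\min_{c\in C}|a-c|=\min_{c\in C}|b-\sigma c|>0.$$

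We have the following *vertical moves*:

> If $|a_1-a|<\rho$ and $|a_1-a|\le\delta_d$, then $(x',a_1)$ lies in $X$ and is joined to $x$. The same holds with $y,y',b$ in place of $x,x',a$.

Indeed, if $a_1\ne a$, the ball $a+(a_1-a)\mathcal O$ misses $C$. So $u\mapsto(x',a+(a_1-a)u)$ has image in $X$. It has speed at most $\delta$, and it is an $F$-disc by (3.2).

There are three cases.

*(i) $|a-c|>\delta_d$ for all $c\in E$.* A vertical move joins $x$ to $(x',b)$. By Lemma 2.3(1), $b\equiv_{Ax'}a$. Hence $(x',b)\equiv_Ax\equiv_A(y',b)$, and so $(x',b)\equiv_{Ab}(y',b)$. These tuples have dimension less than $d$ over $Ab$, so they are joined by induction.

If (i) fails, then $\rho\le\delta_d$ by the choice of $C$.

*(ii) Case (i) fails, and $|a-e|<\rho$ for some $e\in E$.* By (4.1), also $|b-\sigma e|<\rho$. Vertical moves join $x$ to $(x',e)$ and $y$ to $(y',\sigma e)$. These two tuples are equivalent over $A$ and have dimension $d-1$. Moreover $|e-\sigma e|\le\delta_d$, by the ultrametric inequality. So they are joined by induction.

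*(iii) Case (i) fails, and $|a-e|\ge\rho$ for all $e\in E$.* Choose $c\in C$ with $|a-c|=\rho$. Put $u=a-c$ and $b_1=\sigma c+u$. By (4.1),
$$|b_1-b|<\rho\le|b-\sigma e|\qquad(e\in E).$$
So a vertical move joins $y$ to $(y',b_1)$, and $b_1\equiv_{Ay'}b$. Thus $x\equiv_A(y',b_1)$.

Write $c=h(x')$ with $h$ an $A^+$-definable function. The function $(z,t)\mapsto t-h(z)$ takes the same value $u$ at $x$ and at $(y',b_1)$. Hence $x\equiv_{Au}(y',b_1)$. Since $a=h(x')+u$, the dimension of $x$ over $Au$ is less than $d$. Also $|a-b_1|\le\delta_d$. By induction, $x$ is joined to $(y',b_1)$.

**Part II: arbitrary $n$.**

Suppose that $\delta_j=0$ for some $j$ with $x_j\notin\mathrm{cl}(A)$. Then $x_j=y_j$ and $x\equiv_{Ax_j}y$, and induction applies. So assume that $\delta_j\ne0$ whenever $x_j\notin\mathrm{cl}(A)$.

Take differentials with respect to a fixed maximal generic subtuple of $x$. For $I\subset\{1,\dots,n\}$ of size $d$, put $\Delta_I=\det(dx_i)_{i\in I}$. If $\Delta_I\ne0$, then $\delta_i\ne0$ for all $i\in I$. Among the sets $I$ with $\Delta_I\neq0$, choose one maximizing
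$$|\Delta_I|\Big/\prod_{i\in I}\delta_i.$$

By (2.3), $x_I$ is generic. So $x=\varphi(x_I)$ for an $A^+$-definable map $\varphi:K^I\to K^n$, and then also $y=\varphi(y_I)$. By (2.2), $dx_j=\sum_{i\in I}\partial_i\varphi_j(x_I)\,dx_i$. Cramer's rule and the choice of $I$ show that
$$|\partial_i\varphi_j(w)|\,\delta_i\le\delta_j\qquad(i\in I,\ 1\le j\le n)\tag{4.2}$$
holds at $w=x_I$.

Let $Y$ be the set of $w\in\varphi^{-1}(X)$ such that $\varphi$ is $C^1$ near $w$ and (4.2) holds. It is $A^+$-definable and contains $x_I$. Let $G$ consist of the $\varphi_j$ and the functions $f\circ\varphi$, for $f\in F$. By Part I, $x_I$ and $y_I$ are $(Y,G,\delta_I)$-joined.

If $\gamma$ is a $G$-disc in $Y$ of speed at most $\delta_I$, then $\varphi\circ\gamma$ is an $F$-disc in $X$. It has speed at most $\delta$, by the chain rule and (4.2). So $x$ and $y$ are joined. ∎

## 5. Proof of Theorem A

### 5.1 Generic classes in residue characteristic zero

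**Proposition 5.1.** *Let $x\equiv_Ay$ be generic in $K^n$, let $f:K^n\to K$ be $A^+$-definable, and let $r\ge1$. Then (A2) holds with $N=1$. Moreover,*
$$|f(x)-f(y)|\le\max_j|\partial_jf(y)|\,|x_j-y_j|.\tag{5.1}$$

*Proof.* Put
$$\delta_j=|x_j-y_j|,\qquad\varepsilon_\alpha=|\partial^\alpha f(x)-\partial^\alpha f(y)|\quad(|\alpha|=r),\qquad M=\max_{|\alpha|=r}\varepsilon_\alpha\delta^\alpha,$$
with the convention $0^0=1$.

Let $U_0$ be the open set of points near which $f$ is $C^r$. Let $X$ be the graph over $U_0$ of the map $J=(\partial^\alpha f)_{|\alpha|=r}$. Let $F$ consist of the functions $\partial^\alpha f(z)$ and $z^\alpha$, for $|\alpha|\le r$, where $z$ denotes the first $n$ coordinates.

We have $(x,J(x))\equiv_A(y,J(y))$. By Theorem 4.1, these points are joined by a chain of $F$-discs in $X$ of speed at most $(\delta,\varepsilon)$. Let $Z\subset U_0$ consist of $y$ and the projections of the images of these discs. Then $x\in Z$.

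Put $g=f-T^{\le r}_{f,y}$. We prove by downward induction on $|\alpha|\le r$ that
$$\delta^\alpha|\partial^\alpha g(z)|\le M\qquad(z\in Z).\tag{5.2}$$

For $|\alpha|=r$ we have $\partial^\alpha g(z)=\partial^\alpha f(z)-\partial^\alpha f(y)$. Applying (MV) to the coordinate indexed by $\alpha$, on each disc of the chain, bounds its norm by $\varepsilon_\alpha$. This gives (5.2).

Now let $|\alpha|<r$, and let $\gamma$ be the projection to $K^n$ of one of the discs. The function $\partial^\alpha g$ is a $K$-linear combination of members of $F$. By (MV) and the chain rule, for all $s,t\in\mathcal O$ there is $u\in\mathcal O$ with
$$\delta^\alpha\big|\partial^\alpha g(\gamma(s))-\partial^\alpha g(\gamma(t))\big|\le\max_j\delta^\alpha\delta_j\big|\partial_j\partial^\alpha g(\gamma(u))\big|\le M.$$
The last inequality is the induction hypothesis. Since $\partial^\alpha g(y)=0$, the ultrametric inequality along the chain gives (5.2).

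Taking $\alpha=0$ and $z=x$ gives (A2). For (5.1), take $r=1$ and use $\mathrm{rv}(\partial_jf(x))=\mathrm{rv}(\partial_jf(y))$. ∎

### 5.2 Compactness

In this subsection the residue characteristic is arbitrary. Fix $f$ and $r$ as in Theorem A. We show that the theorem follows from this statement:

$(*)$ *Whenever $x\equiv_Ay$ are generic over $A$, (A2) holds for some integer $N\ge1$.*

By (H2), Lemma 2.1 and $(*)$, no pair $(x,y)$ satisfies the following small family of conditions:

- $x$ avoids every nowhere dense $A$-definable set;
- $\chi(x)=\chi(y)$ for every $A$-definable RV-map $\chi$;
- (A2) fails for every $N$.

By saturation, finitely many of these conditions are already inconsistent. If (A2) holds for $N$, it holds for every multiple of $N$. We thus obtain a nowhere dense $A$-definable set $Z_0$, an $A$-definable RV-map $\chi_0$ and a single $N$, such that (A2) holds whenever $x\notin Z_0$ and $\chi_0(x)=\chi_0(y)$.

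Put
$$\chi=\big(\chi_0,\ (\mathrm{rv}_{|N|}\circ\partial^\alpha f)_{|\alpha|\le r}\big).$$
Let $U$ be the set of points having an open neighbourhood that misses $Z_0$, on which $f$ is $C^r$ and $\chi$ is constant. This set is open and $A$-definable. It contains every generic tuple, so it is dense. (In mixed characteristic, generic differentiability is verified in §5.3.) These $U$, $\chi$ and $N$ are as required.

Together with Proposition 5.1, this proves Theorem A in residue characteristic $0$, for saturated models and hence for all models.

### 5.3 Mixed characteristic

It remains to prove $(*)$ in mixed characteristic. Let $K_c$ be the structure in (H5), and let $\mathrm{rv}_c$ be its leading term map. By saturation, $\mathcal O_c\ne K$. The two valuations define the same topology, and hence the same derivatives.

The maximal ideal of $\mathcal O_c$ is $\{a:|a|<|N|\text{ for all }N\geq1\}$. So $\mathrm{rv}_c(a)=\mathrm{rv}_c(b)$ if and only if $\mathrm{rv}_{|N|}(a)=\mathrm{rv}_{|N|}(b)$ for all $N$.

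*Claim. If $x\equiv_Ay$ in $K$, then $x$ and $y$ have the same type in $K_c$ over $A\cup\mathrm{rv}_c(K)$.*

The finite partial maps $x\mapsto y$ with $x\equiv_Ay$ form a back-and-forth system. Indeed, given $a$, consider the conditions $\chi(y,t)=\chi(x,a)$ on $t$, where $\chi$ ranges over the $A$-definable RV-maps. They are finitely satisfiable because $x\equiv_Ay$. By saturation they have a common solution $b$. Then $(x,a)\equiv_A(y,b)$ by Lemma 2.1.

If $x\equiv_A y$, then $\mathrm{rv}_c(\tau(x))=\mathrm{rv}_c(\tau(y))$ for every $\mathcal L(A)$-term $\tau$. So these partial maps preserve atomic formulas in the expansion of $\mathcal L(A)$ by $\mathcal O_c$ and by a predicate for each fibre of $\mathrm{rv}_c$. By back-and-forth they preserve all formulas of this expansion. This proves the claim.

Apply the residue characteristic $0$ case of Theorem A to $K_c$, obtaining $U_c$ and $\chi_c$. Let $x\equiv_Ay$ be generic in $K$. Their class is open, so it meets the dense set $U_c$. By the claim, the class is contained in $U_c$, and $\chi_c$ is constant on it. In particular, $f$ is $C^r$ near $x$ and $y$.

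By (A2) in $K_c$, there is $\alpha$ with $|\alpha|=r$ and
$$f(x)-T^{\le r}_{f,y}(x)\in\big(\partial^\alpha f(x)-\partial^\alpha f(y)\big)(x-y)^\alpha\,\mathcal O_c.$$
Since $\mathcal O_c=\bigcup_NN^{-1}\mathcal O$, this gives $(*)$. Theorem A is proved. ∎

## 6. Proof of Theorem B

The residue characteristic is again $0$.

### 6.1 Logarithmic differentials

Let $x\in K^n$ be generic over $A$. For nonzero $e\in\mathrm{cl}(Ax)$, put $\operatorname{dlog}e=de/e\in K^n$. The *centred coordinates* of $x$ over $A$ are the elements
$$x_k-c,\qquad 1\le k\le n,\quad c\in\mathrm{cl}(Ax_{<k}).$$
Let $\Lambda(x/A)\subset K^n$ be the $\mathcal O$-module generated by their logarithmic differentials. We regard $K^k$ as a subspace of $K^n$ by appending zeros.

**Lemma 6.1.** *For every nonzero $e\in\mathrm{cl}(Ax)$, we have $\operatorname{dlog}e\in\Lambda(x/A)$.*

*Proof.* We use induction on $n$, for all $A$ at once. The case $n=0$ is trivial. Write $x=(x',a)$, $E=\mathrm{cl}(Ax')$ and $\Lambda'=\Lambda(x'/A)$. Write $e=f(x)$ with $f$ an $A^+$-definable function.

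By Lemma 2.3(3) over $Ax'$, there is $c\in E$ with $|\partial_nf(x)||a-c|\le|e|$. If $E$ has a point nearest to $a$, take $c$ to be such a point; the inequality still holds. Write $c=h(x')$ with $h$ an $A^+$-definable function, and put
$$u=a-c,\qquad g(z,t)=f(z,h(z)+t).$$
Then $(x',u)$ is generic over $A$, and $e=g(x',u)$.

Let $S$ be the set of $t\in K$ such that $g$ is $C^1$ near $(x',t)$, $g(x',t)\ne0$ and $|t\,\partial_ng(x',t)|\le|g(x',t)|$. It is $E^+$-definable and contains $u$. For $t\in S$, put
$$w(t)=\frac{(\partial_1g(x',t),\dots,\partial_{n-1}g(x',t),0)}{g(x',t)}\in K^n.$$
For $t\in S\cap\mathrm{cl}(Ax)$, formula (2.2) gives
$$\operatorname{dlog}g(x',t)=w(t)+\frac{\partial_ng(x',t)}{g(x',t)}\,dt.\tag{6.1}$$
The last term vanishes if $t=0$, and otherwise lies in $\mathcal O\operatorname{dlog}t$. So the induction hypothesis gives
$$w(t)\in\Lambda'\qquad(t\in S\cap E).\tag{6.2}$$
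Since $u$ is a centred coordinate, (6.1) also shows that it suffices to prove $w(u)\in\Lambda'$.

**Case 1: $E$ has no point nearest to $a$.**

Then $E$ has no point nearest to $u$. Choose a finite nonempty $C\subset E$ that prepares $S$ and is good for the $n$ components of $w$. Choose $c_1,c_2\in E$ with
$$|u-c_2|<|u-c_1|<\min_{c'\in C}|u-c'|.$$
The ball $c_1+(c_2-c_1)\mathcal O$ contains $u$ and misses $C$, so it lies in $S$. The points $t_i=c_1+i(c_2-c_1)$, for $0\le i<n$, therefore lie in $S\cap E$. By (3.1), every linear form $L$ on $K^n$ satisfies
$$|L(w(u))|\le\max_i|L(w(t_i))|.\tag{6.3}$$

The module $\sum_i\mathcal O\,w(t_i)$ is finitely generated and torsion-free over a valuation ring, hence free. Extend a basis of it to a $K$-basis of $K^n$, and apply (6.3) to the coordinate forms. This shows that $w(u)\in\sum_i\mathcal O\,w(t_i)$. By (6.2), $w(u)\in\Lambda'$.

**Case 2: $c$ is nearest to $a$.**

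Then $|u|\le|u-v|$ for all $v\in E$, and so
$$|v|\le|u-v|\qquad(v\in E).\tag{6.4}$$
The tuple $x'$ is generic over $Au$. The vector $w(u)$ is the logarithmic differential of $e$ with respect to $x'$, computed over $Au$. By induction, $w(u)\in\Lambda(x'/Au)$. It remains to prove that $\Lambda(x'/Au)\subset\Lambda'$.

*Claim. If $1\le k<n$ and $b\in\mathrm{cl}(Aux_{<k})$, there is $b_0\in\mathrm{cl}(Ax_{<k})$ with $|x_k-b_0|\le|x_k-b|$.*

Suppose not. By Lemma 2.3(1), $(x_{<k},x_k)\equiv_A(x_{<k},b)$. Let $\sigma$ be the associated isomorphism. For nonzero $v\in\mathrm{cl}(Ax_{\le k})$, (6.4) gives
$$|\sigma v-v|<|v|\le|u-v|.$$
So $\mathrm{rv}(u-\sigma v)=\mathrm{rv}(u-v)$ for all $v\in\mathrm{cl}(Ax_{\le k})$. By Lemma 2.2, $(x_{<k},x_k,u)\equiv_A(x_{<k},b,u)$. Since $b$ is definable over $(Aux_{<k})^+$, this forces $x_k=b$. That contradicts the genericity of $x'$ over $Au$, and proves the claim.

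We now show, by induction on $k<n$, that $\Lambda(x_{\le k}/Au)\subset\Lambda'$. Take $b$ and $b_0$ as in the claim. With differentials computed over $Au$,
$$\operatorname{dlog}(x_k-b)=\frac{x_k-b_0}{x_k-b}\operatorname{dlog}(x_k-b_0)+\frac{b_0-b}{x_k-b}\operatorname{dlog}(b_0-b),$$
where the last term is omitted if $b_0=b$. Both coefficients lie in $\mathcal O$.

The differential of $x_k-b_0$ is the same over $A$ and over $Au$, so the first term lies in $\Lambda'$. By the main induction hypothesis, $\operatorname{dlog}(b_0-b)\in\Lambda(x_{<k}/Au)$. This module lies in $\Lambda'$ by the induction on $k$. ∎

### 6.2 Extending isomorphisms that preserve $\mathrm{rv}_\lambda$

Fix $A$ and $0<\lambda\le1$. Call $(x,y)$ a *$\lambda$-pair* if $x$ is generic over $A$, $x\equiv_Ay$, and the associated isomorphism satisfies
$$\mathrm{rv}_\lambda(\sigma e)=\mathrm{rv}_\lambda(e)\qquad(e\in\mathrm{cl}(Ax)).$$
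The pair of empty tuples is a $\lambda$-pair.

**Lemma 6.2.** *Let $(x,y)$ be a $\lambda$-pair with associated isomorphism $\sigma$, and let $a\notin\mathrm{cl}(Ax)$. There is $b\in K$ with*
$$\mathrm{rv}_\lambda(b-\sigma c)=\mathrm{rv}_\lambda(a-c)\qquad(c\in\mathrm{cl}(Ax)).\tag{6.5}$$
*For every such $b$, the pair $((x,a),(y,b))$ is a $\lambda$-pair.*

*Proof.* Given finitely many $c\in\mathrm{cl}(Ax)$, let $c_0$ be one nearest to $a$, and put $b=\sigma c_0+a-c_0$. For each of the given $c\ne c_0$,
$$|(b-\sigma c)-(a-c)|=|\sigma(c_0-c)-(c_0-c)|<\lambda|c_0-c|\le\lambda|a-c|.$$
For $c=c_0$ the left side is $0$. So (6.5) is finitely satisfiable, and it has a solution by saturation.

Let $b$ be any solution. By Lemma 2.2, $(x,a)\equiv_A(y,b)$. The associated isomorphism $\tau$ extends $\sigma$. By hypothesis and (6.5), $\tau$ preserves $\mathrm{rv}_\lambda$ of every centred coordinate of $(x,a)$.

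Let $n$ be the length of $(x,a)$, and let $0\ne e\in\mathrm{cl}(Axa)$. By Lemma 6.1, $\operatorname{dlog}e$ lies in the $\mathcal O$-span of the logarithmic differentials of finitely many centred coordinates. Add the $n$ entries of $(x,a)$ to this finite list, so that these differentials span $K^n$.

Choose $z_1,\dots,z_n$ from the list maximizing $|\det(\operatorname{dlog}z_i)_i|$. This determinant is nonzero. By Cramer's rule, the vectors $\operatorname{dlog}z_i$ generate the same $\mathcal O$-module as those of the whole list. Hence
$$\operatorname{dlog}e\in\bigoplus_i\mathcal O\operatorname{dlog}z_i.\tag{6.6}$$

By (2.3), $z=(z_1,\dots,z_n)$ is generic over $A$. So $\mathrm{cl}(Az)=\mathrm{cl}(Axa)$, and $e=G(z)$ for an $A^+$-definable function $G$. Comparing (2.2) with (6.6) gives $|z_i\,\partial_iG(z)|\le|e|$ for all $i$.

Finally, $\tau z\equiv_Az$ and $\tau e=G(\tau z)$. The coordinatewise estimate (5.1) yields
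$$|\tau e-e|\le\max_i|\partial_iG(z)|\,|\tau z_i-z_i|\le|e|\max_i\frac{|\tau z_i-z_i|}{|z_i|}<\lambda|e|.$$
Thus $\mathrm{rv}_\lambda(\tau e)=\mathrm{rv}_\lambda(e)$. ∎

### 6.3 Conclusion

Let $X\subset K$ be definable over $A\cup\mathrm{RV}\cup\{\mathrm{rv}_\lambda(a_1),\dots,\mathrm{rv}_\lambda(a_m)\}$, and put $a=(a_1,\dots,a_m)$. Since $\lambda$ is $A^+$-definable, there is an $A^+$-definable $W\subset K^{1+m}$ such that
$$X=\{s:(s,a')\in W\}\quad\text{whenever }\mathrm{rv}_\lambda(a_i')=\mathrm{rv}_\lambda(a_i)\text{ for all }i.$$

Suppose that $s,t\in K$ satisfy
$$\mathrm{rv}_\lambda(s-c)=\mathrm{rv}_\lambda(t-c)\qquad(c\in\mathrm{cl}(A)).\tag{6.7}$$
We show that $s\in X$ if and only if $t\in X$. If $s\in\mathrm{cl}(A)$, then $s=t$.

Otherwise $(s,t)$ is a $\lambda$-pair, by Lemma 6.2 applied to the empty pair. Apply Lemma 6.2 successively to $a_1,\dots,a_m$, skipping any element that already lies in the closure. We obtain a $\lambda$-pair whose associated isomorphism $\sigma$ sends $s$ to $t$ and has every $a_i$ in its domain. Then $(s,a)\equiv_A(t,\sigma a)$, and $\mathrm{rv}_\lambda(\sigma a_i)=\mathrm{rv}_\lambda(a_i)$ for all $i$. Therefore
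$$s\in X\iff(s,a)\in W\iff(t,\sigma a)\in W\iff t\in X.$$

By saturation, finitely many of the conditions (6.7) already imply this equivalence. The points $c$ occurring in them lie in a finite $A$-definable set, and this set $\lambda$-prepares $X$. So $\mathrm{Th}(K)$ is $\omega$-h-minimal.

The assertion about $T$-convex fields follows from their 1-h-minimality [CHR, Theorem 6.3.4]. Theorem B is proved. ∎

## References

[C] R. Cluckers, *From cell decomposition to motivic integration, Hensel minimality, and point counting*, arXiv:2610.09852 (2026).

[CHR] R. Cluckers, I. Halupczok and S. Rideau-Kikuchi, *Hensel minimality I*, Forum Math. Pi 10 (2022); arXiv:1909.13792.

[CHRV] R. Cluckers, I. Halupczok, S. Rideau-Kikuchi and F. Vermeulen, *Hensel minimality II: Mixed characteristic and a diophantine application*, Forum Math. Sigma 11 (2023); arXiv:2104.09475.

[GR] E. García Ramírez, *Non-archimedean stratifications in power bounded $T$-convex fields*, arXiv:1704.06558 (2017).

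[H] I. Halupczok, *Non-Archimedean Whitney stratifications*, Proc. London Math. Soc. 109 (2014); arXiv:1109.5886.

[KP] E. Kaplan and N. Pynn-Coates, *Monotone $T$-convex $T$-differential fields*, arXiv preprint (2023).

[N] K. J. Nowak, *Tame topology in Hensel minimal structures*, arXiv:2103.01836.

[V] F. Vermeulen, *Hensel minimality: Geometric criteria for $\ell$-h-minimality*, arXiv:2204.04158.

[W] H. Whitney, *Functions differentiable on the boundaries of regions*, Ann. of Math. 35 (1934), 482–485.
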